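\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dks}{\textsf{D$k$S}}

\title{Approximating Cardinality-Constrained Problems Symmetrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely counting logic can estimate the optimum of a Boolean constraint satisfaction problem when at most $k$ of its $n$ variables may be true. Put $R=n/k$. For Densest $k$-Subgraph the answer is $\sqrt R$, up to a factor $O(\sqrt{\log R})$. Graphs that agree on all sentences with $O(R\log n)$ variables have optima within a factor $O(\sqrt R)$, while a factor $\Omega(\sqrt{R/\log R})$ survives $n/R^{7+\varepsilon}$ variables. For polynomial time and constant $R$, the threshold under the Small Set Expansion Hypothesis is $R/\log R$. We prove a gain of the same order for every predicate whose threshold depends on $R$. We also show that fixed point logic with counting approximates Densest $k$-Subgraph within $O(n^{1/4+\varepsilon})$ but not within $n^{1/14-\varepsilon}$. All of our results are unconditional.
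\end{abstract}

\section{Introduction}

How accurate can an approximation algorithm be if it must treat indistinguishable parts of its input alike? One way to make this precise is to require that the algorithm be definable in \emph{fixed point logic with counting} (FPC). A more generous way is to require only that its output be determined by the sentences of $w$-variable counting logic that the input satisfies. In both models, lower bounds can be proved without any complexity assumption.

Atserias and Dawar \cite{AD} proved the first bounds of this kind. Tucker-Foltz \cite{TF} showed that Raghavendra's algorithm \cite{Rag} for constraint satisfaction problems (CSPs) is definable in FPC, and is optimal there given a definable version of the Unique Games Conjecture. Weaker forms of that version are proved in \cite{TF2,DM}, and a proof of the classical conjecture has been announced in \cite{OAI}. The picture suggested by this work is that symmetry does not change approximation thresholds. The thesis \cite{TF} closes by asking about problems outside Raghavendra's framework.

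We take up that question for Boolean CSPs in which at most $k$ of the $n$ variables may be true. The central example is \emph{Densest $k$-Subgraph} (\dks). Write $R=n/k$, and let $d$ be the largest Hamming weight of a minimal accepting string of the predicate, so that $d=2$ for \dks. For constant $R$ and $d\ge2$, Ghoshal and Lee \cite{GL} showed that the best polynomial time factor is $\Theta(R^{d-1}/\log R)$, assuming the Small Set Expansion Hypothesis \cite{RS}. We show that the threshold for counting logic is different.

In Section \ref{sec:upper} we prove that $O(R\log n)$ variables determine the optimum within a factor $O(R^{d-3/2})$, for every such predicate (Theorem \ref{thm:upper}). Hence no FPC-definable reduction from \textsf{3SAT} can establish the hardness that the hypothesis predicts (Corollary \ref{cor:barrier}). In Section \ref{sec:lower} we prove that the exponent is exact when $d=2$: a factor $\Omega(\sqrt{R/\log R})$ remains even with $n/R^{7+\varepsilon}$ variables (Theorem \ref{thm:lower}). For $d\ge3$ we obtain the lower bound $\Omega(R^{d-2})$ (Theorem \ref{thm:hyper}). For FPC itself, we place the best factor for \dks{} between $n^{1/14-\varepsilon}$ and $O(n^{1/4+\varepsilon})$ (Corollary \ref{cor:fpc} and Theorem \ref{thm:fpc}).

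These last two pairs of bounds do not meet. Also, Theorem \ref{thm:upper} concerns what counting logic can distinguish, and does not give an efficient algorithm.

\section{Preliminaries}

Logarithms are to base 2 unless written $\ln$. Throughout, $k\le n$ are positive integers and $R=n/k$.

\subsection{Cardinality constraints and approximation}

Fix a predicate $\psi:\{0,1\}^r\to\{0,1\}$. An \emph{instance} $\A$ has a set $V$ of $n$ variables and a set of constraints. A constraint is an $r$-tuple whose entries are distinct variables or the constant $0$, with at least one variable. (The constant plays the part of the heavy dummy variables of \cite{GL}.) We regard $\A$ as a structure on $V$, with one relation for each set of positions that variables may occupy. Let $\opt_k(\A)$ be the largest number of constraints on which $\psi$ holds under an assignment with at most $k$ true variables.

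Identify strings with subsets of $[r]$. The \emph{degree} $d$ of $\psi$ is the largest size of an inclusion-minimal member of $\psi^{-1}(1)$. For a simple graph $G$ we write $\opt_k(G)$ for the largest number of edges spanned by $k$ vertices. This is the case $\psi(x,y)=x\wedge y$, up to counting every edge twice.

An \emph{approximation within a factor $f$} is a number between $\opt_k/f$ and $\opt_k$. For \dks, the factor $O(n^{1/4+\varepsilon})$ is attainable in polynomial time \cite{BCCFV}. Polynomial integrality gaps for the Lasserre hierarchy were given in \cite{BCGVZ} and raised to $n^{1/4-\varepsilon}$ in \cite{JPRX}. An integrality gap is a single instance. A lower bound for counting logic needs two indistinguishable instances, so it does not follow from these results.

\subsection{Background on logic}

The logic $C^w$ is first order logic with counting quantifiers and $w$ variables. We write $\A\equiv_{C^w}\B$ when two structures satisfy the same sentences of $C^w$. Every FPC formula is invariant under $\equiv_{C^w}$ for some $w$ \cite{Otto}.

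By a theorem of Hella \cite{Hella}, $\A\equiv_{C^w}\B$ exactly when Duplicator can play the \emph{$w$-pebble bijective game} forever. In each round, Spoiler lifts a pair of pebbles, Duplicator names a bijection between the universes, and Spoiler places the pair on an element and its image. Duplicator loses if the pebbles fail to define a partial isomorphism.

The \emph{type} of a tuple of at most $w$ elements is the set of $C^w$ formulas that it satisfies. For a tuple $\bar a$ of length less than $w$, let $\cP(\bar a)$ be the partition of the universe according to the type of $(\bar a,u)$. Note that $\cP(\bar av)$ refines $\cP(\bar a)$ and has $\{v\}$ as a class.

All of our matrices are symmetric and nonnegative. We write $A(S,T)=\sum_{u\in S,v\in T}A(u,v)$. Matrices $A$ and $B$, indexed by the universes of $\A$ and $\B$, are \emph{matched} if their entries are given by one and the same function of the type of $(u,v)$.

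\begin{lemma}\label{lem:types}
Let $A$ and $B$ be matched. Let $\bar a$ in $\A$ and $\bar b$ in $\B$ have the same type and length at most $w-2$. Then the classes of $\cP(\bar a)$ and $\cP(\bar b)$ correspond by type, and corresponding classes have equal size. If $X,Y$ correspond to $X',Y'$, then $A(u,Y)=B(u',Y')$ for all $u\in X$ and $u'\in X'$. In particular, $A(u,Y)$ is constant on $X$.
\end{lemma}

\begin{proof}
The two structures realize finitely many types, so each is separated from the others by a formula. Using counting quantifiers, the type of a tuple of length less than $w$ therefore determines how many one-element extensions of each type it has. Apply this to $\bar a$ and then to $(\bar a,u)$, noting that the type of $(\bar a,u,v)$ determines both $A(u,v)$ and the class of $v$.
\end{proof}

\subsection{Definable inapproximability}

Let $\gap_\psi(n,k,w)$ be the least $f$ such that $\opt_k(\A)\le f\cdot\opt_k(\B)$ for all $n$-variable instances with $\A\equiv_{C^w}\B$. This is exactly the best factor attainable by an estimate that is invariant under $\equiv_{C^w}$. As in \cite{AD,TF}, an \emph{FPC-definable algorithm} defines a rational number from its input, and need not produce an assignment. We supply $k$ as a numerical parameter.

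\section{Approximating with few variables}\label{sec:upper}

We first treat a bilinear version of \dks. For a matrix $A$ indexed by $V$, put
\[
M_k(A)=\max\{A(S,T): |S|,|T|\le k\}.
\]
The plan is to pebble elements until no further pebble splits the classes much. Any eigenvalue that the classes do not account for then has an eigenvector which is sparse, apart from a vector constant on the classes. If the eigenvalue is large, this exposes a small dense set. But small dense sets can be removed in advance.

\subsection{Dense sets}

Fix $\rho>0$. A nonempty set $S$ is \emph{dense} if $|S|\le2k$ and $A(u,S)>4\rho$ for every $u\in S$. The \emph{core} of a set is what remains after repeatedly deleting, simultaneously, all elements whose weight to the remaining set is at most $4\rho$. A nonempty core of size at most $2k$ is dense. Charging each pair to a member that is deleted first gives
\begin{equation}\label{eq:core}
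A(S,T)\le A(S\cup T,S\cup T)\le 8\rho(|S|+|T|)\quad\text{if $S\cup T$ has empty core.}
\end{equation}
The next lemma is a form of the preprocessing of Feige, Kortsarz and Peleg \cite{FKP}.

\begin{lemma}\label{lem:basic}
Suppose $M_k(A)\le\rho k$. Then:
\begin{enumerate}
\item[(1)] $A(S,T)\le\rho k\max(1,|S|/k)\max(1,|T|/k)$ for all $S,T$.
\item[(2)] $x^\top Ay\le\rho k$ for all $x,y\in[0,1]^V$ with coordinate sums at most $k$.
\item[(3)] Fewer than $3k$ elements $u$ have $A(u,V)>\rho R$ or lie in a dense set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), average over subsets of $S$ and $T$ of sizes $\min(|S|,k)$ and $\min(|T|,k)$. For (2), a bilinear form is maximized at extreme points, and these are indicator vectors.

For (3), a set $S$ of $k$ elements with $A(u,V)>\rho R$ would violate (1) with $T=V$. Suppose the dense sets covered at least $2k$ elements. Adding them one at a time, we would reach a union $S$ with $2k\le|S|<4k$ and $A(S,S)>4\rho|S|>\rho|S|^2/k$. This also violates (1).
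\end{proof}

\subsection{The square root bound}

Throughout this subsection, $\A\equiv_{C^w}\B$ have $n$ elements, $w\ge R\log n+3$, and $A$ and $B$ are matched. Put $\rho=M_k(B)/k$. If $B=0$ then $A=0$, so we assume $\rho>0$. The universe of $\A$ is $V$, and dense sets in both structures are defined using this $\rho$.

Say that $v$ \emph{moves} $u$ over $\bar a$ if the class of $u$ in $\cP(\bar av)$ is at most half as large as its class in $\cP(\bar a)$. The first step combines individualization, as used for graph isomorphism \cite{Babai}, with the kind of potential used to reduce global correlation in semidefinite hierarchies \cite{BRS,RT}.

\begin{lemma}\label{lem:pin}
There is a tuple $\bar a$ of length at most $R\log n$ over which every element moves at most $k$ elements.
\end{lemma}

\begin{proof}
Start from the empty tuple, and append any $v$ that moves more than $k$ elements, for as long as one exists. The sum over $u$ of the logarithm of the size of its class lies in $[0,n\log n]$. Each step lowers it by more than $k$.
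\end{proof}

Fix this $\bar a$ and a tuple $\bar b$ of the same type in $\B$. Let $U$ consist of all $u\in V$ such that either $A(u,V)>\rho R$, or, for some $v$, $u$ lies in a dense set that is a union of classes of $\cP(\bar av)$. Define $U'$ in $\B$ in the same way from $B$ and $\bar b$.

\begin{lemma}\label{lem:U}
The sets $U$ and $U'$ are corresponding unions of classes of $\cP(\bar a)$ and $\cP(\bar b)$, and have fewer than $3k$ elements.
\end{lemma}

\begin{proof}
Suppose $(\bar a,u)$ and $(\bar b,u')$ have the same type. By Lemma \ref{lem:types}, $u$ and $u'$ have the same row sum. If $u$ lies in a dense union of classes of $\cP(\bar av)$, choose $v'$ so that $(\bar a,v,u)$ and $(\bar b,v',u')$ have the same type. By Lemma \ref{lem:types} again, the corresponding union of classes of $\cP(\bar bv')$ is dense, and it contains $u'$. The converse is symmetric, so $u\in U$ if and only if $u'\in U'$. Finally, $|U'|<3k$ by Lemma \ref{lem:basic}(3) applied to $B$.
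\end{proof}

Let $W=V\setminus U$, and let $A_0$ be the restriction of $A$ to $W\times W$. We pass from sets to vectors by a dyadic decomposition, in the manner of Bilu and Linial \cite{BL}.

\begin{lemma}\label{lem:sparse}
Let $v\in V$, and let $y\in\mathbb R^W$ be constant on the classes of $\cP(\bar av)$, with at most $k$ nonzero entries. Then $\|A_0y\|\le110\rho\sqrt R\,\|y\|$.
\end{lemma}

\begin{proof}
Let $S,T\subseteq W$ be unions of classes of $\cP(\bar av)$ with $|S|\le k$. We claim that
\begin{equation}\label{eq:two}
A(S,T)\le\rho\min\bigl\{16\max(|S|,|T|),\ R\min(|S|,|T|)\bigr\}.
\end{equation}
The second bound holds because row sums in $W$ are at most $\rho R$. For the first, suppose $|T|\le k$. By Lemma \ref{lem:types}, the core of $S\cup T$ is a union of classes. If it were nonempty it would be dense, and so contained in $U$. Hence it is empty and \eqref{eq:core} applies. If $|T|>k$, choose $v'$ so that $\bar bv'$ has the type of $\bar av$. For the corresponding sets in $\B$, Lemma \ref{lem:basic}(1) gives $A(S,T)=B(S',T')\le\rho|T|$.

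The vector $z=A_0y$ is also constant on the classes. So \eqref{eq:two} applies to the level sets $S_s=\{u:|y_u|>s\}$ and $T_t=\{u:|z_u|>t\}$ for all $s,t\ge0$. Let $\alpha_i$ be the length of the interval of $s$ on which $2^i\le|S_s|<2^{i+1}$, and define $\beta_j$ from $z$ likewise. Then
\[
\|y\|^2=\int_0^\infty2s|S_s|\,ds\ \ge\ \sum_i2^i\alpha_i^2,
\qquad\text{and similarly}\qquad \|z\|^2\ge\sum_j2^j\beta_j^2 .
\]
Put $\kappa(m)=\min(16\cdot2^{|m|/2},R\cdot2^{-|m|/2})$. Each $\kappa(m)$ is at most $4\sqrt R$. For $m\ge0$ the sequence consists of an increasing geometric progression followed by a decreasing one, with ratios $2^{\pm1/2}$. Hence
\[
\sum_{m\in\mathbb Z}\kappa(m)\le\frac{16\sqrt R}{1-2^{-1/2}}\le55\sqrt R .
\]
By \eqref{eq:two}, and by Cauchy--Schwarz for each value of $i-j$,
\begin{align*}
\|z\|^2=y^\top A_0z&\le\int_0^\infty\!\!\int_0^\infty A(S_s,T_t)\,ds\,dt\\
&\le2\rho\sum_{i,j}\kappa(i-j)\,2^{i/2}\alpha_i\,2^{j/2}\beta_j
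\le110\rho\sqrt R\,\|y\|\,\|z\|.\qedhere
\end{align*}
\end{proof}

Let $\Pi$ be the operator on $\mathbb R^W$ that averages over each class of $\cP(\bar a)$. The matrix $A_0$ is symmetric and preserves the range of $\Pi$, so it commutes with $\Pi$. Arora, Barak and Steurer \cite{ABS} obtain approximately sparse vectors from polynomially many large eigenvalues. In the next lemma a single eigenvalue is enough, because vectors are exactly constant on classes.

\begin{lemma}\label{lem:spec}
Every eigenvalue $\lambda$ of $A_0$ on $\ker\Pi$ satisfies $|\lambda|\le191\rho\sqrt R$.
\end{lemma}

\begin{proof}
The orthogonal projection onto the $\lambda$-eigenspace within $\ker\Pi$ has the form $P=p(A_0)(I-\Pi)$ for a polynomial $p$. Choose $v\in W$ whose indicator vector $e_v$ satisfies $x:=Pe_v\ne0$. The vector $e_v$ is constant on the classes of $\cP(\bar av)$, and both $A_0$ and $\Pi$ preserve this property. So $x$ has it too.

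Define $c\in\mathbb R^W$ as follows. If a class $X$ of $\cP(\bar a)$ contains a class of $\cP(\bar av)$ with more than $|X|/2$ elements, then throughout $X$ let $c$ equal the value of $x$ on that subclass. Otherwise let $c$ vanish on $X$. Then $\Pi c=c$ and $\|c\|^2\le2\|x\|^2$.

The vector $y=x-c$ is supported on elements moved by $v$, so Lemma \ref{lem:sparse} applies to it. Since $x$ is orthogonal to $c$, we have $\|y\|^2\le3\|x\|^2$. Since $x$ is also orthogonal to $A_0c$,
\[
|\lambda|\,\|x\|\le\|\lambda x-A_0c\|=\|A_0y\|\le110\sqrt3\,\rho\sqrt R\,\|x\|.\qedhere
\]
\end{proof}

These lemmas combine to give the bilinear form of our main result.

\begin{theorem}\label{thm:matrix}
Let $\A\equiv_{C^w}\B$ have $n$ elements, where $w\ge R\log n+3$, and let $A$ and $B$ be matched. Then $M_k(A)\le200\sqrt R\cdot M_k(B)$.
\end{theorem}

\begin{proof}
Let $|S|,|T|\le k$, and let $x,y$ be the indicator vectors of $S\cap W$ and $T\cap W$. Then
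\[
A(S,T)\le A(U,T)+A(S,U)+(\Pi x)^\top A_0\Pi y+(x-\Pi x)^\top A_0(y-\Pi y).
\]
Choose $T'$ in $\B$ with as many elements in each class of $\cP(\bar b)$ as $T$ has in the corresponding class. By Lemmas \ref{lem:types}, \ref{lem:U} and \ref{lem:basic}(1), $A(U,T)=B(U',T')\le3\rho k$. The second term is bounded in the same way.

The vectors $\Pi x$ and $\Pi y$ are constant on classes, with entries in $[0,1]$ and sums at most $k$. The corresponding vectors give the same value in $B$, so the third term is at most $\rho k$ by Lemma \ref{lem:basic}(2). The last term is at most $191\rho\sqrt R\,k$ by Lemma \ref{lem:spec}. The total is at most $(7+191\sqrt R)\rho k$.
\end{proof}

\subsection{General predicates}

The reduction to minimal accepting strings in the following proof is due to Ghoshal and Lee \cite{GL}.

\begin{theorem}\label{thm:upper}
Let $\psi$ have arity $r$ and degree $d\ge2$. There is a constant $C_r$ such that, whenever $k\ge10r$ and $w\ge\max(r,R\log n+3)$,
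\[
\gap_\psi(n,k,w)\le C_rR^{d-3/2}.
\]
In particular, the bound for \dks{} is $O(\sqrt R)$.
\end{theorem}

\begin{proof}
Let $\A\equiv_{C^w}\B$, and let $\beta\subseteq[r]$ be a minimal accepting string. Say that a set $S$ of variables \emph{covers} a constraint if all its positions in $\beta$ hold members of $S$. Let $h_\beta$ be the largest number of constraints covered by a set of size at most $k$.

Every accepting string contains a minimal one, so $\opt_k\le\sum_\beta h_\beta$. Conversely, if we make each member of $S$ true independently with probability $1/2$, a covered constraint receives exactly the string $\beta$ with probability at least $2^{-r}$. So $\opt_k\ge2^{-r}h_\beta$. It therefore suffices to compare $h_\beta(\A)$ with $h_\beta(\B)$.

If $|\beta|\le1$ these are equal, being either the number of constraints or the sum of the $k$ largest numbers of occurrences in one position. Suppose $|\beta|=j\ge2$, and fix two positions in $\beta$. Let $A(u,v)$ count the constraints of $\A$ that have variables in all positions of $\beta$, and $u,v$ in the two fixed positions, in either order. Define $B$ likewise. These matrices are matched since $w\ge r$, and $h_\beta(\A)\le M_k(A)$.

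Take $S,T$ attaining $M_k(B)$. At least $M_k(B)/2$ constraints contribute to $B(S,T)$. Put $m=\lfloor k/3\rfloor$, so that $m\ge k/5\ge2r$. Independently choose uniformly random subsets of $S$, of $T$ and of the whole universe, of sizes $\min(|S|,m)$, $\min(|T|,m)$ and $m$. Their union has at most $k$ elements, and covers each contributing constraint with probability at least $\frac1{25}(10R)^{2-j}$. By Theorem \ref{thm:matrix},
\[
h_\beta(\A)\le200\sqrt R\,M_k(B)\le10^4\sqrt R\,(10R)^{j-2}\,h_\beta(\B).\qedhere
\]
\end{proof}

For $d\le1$ the same proof gives the bound $4^r$, independent of $R$.

\begin{corollary}\label{cor:barrier}
Let $d\ge2$, fix an integer $m\ge1$, and take $k=\lfloor n/m\rfloor$. Suppose $c/s>C_r(2m)^{d-3/2}$. Then no FPC-interpretation reduces \textup{\textsf{3SAT}} to distinguishing instances whose optimum is at least a $c$ fraction of the constraints from those whose optimum is less than an $s$ fraction.
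\end{corollary}

\begin{proof}
Atserias and Dawar \cite{AD} give pairs of formulas on $N$ variables, one satisfiable and one not, that are equivalent in $C^{\Omega(N)}$. Their images under an interpretation are again equivalent in $C^{\Omega(N)}$, and have $n\le N^{O(1)}$ elements. Take $N$ large. If $k<10r$, the images have bounded size and are isomorphic. Otherwise Theorem \ref{thm:upper} applies with $R\le2m$. Either way the images cannot lie on opposite sides of the gap.
\end{proof}

\subsection{An FPC algorithm for Densest $k$-Subgraph}

With a constant number of variables we can still match the factor of Bhaskara, Charikar, Chlamt\'a\v c, Feige and Vijayaraghavan \cite{BCCFV}. The two cases in the proof below are the ``backbone'' and ``hair'' steps of their algorithm. We remove dense pieces all at once, rather than one at a time, and use no random sampling.

\begin{theorem}\label{thm:fpc}
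For every $\varepsilon>0$, an FPC-definable algorithm approximates \dks{} within a factor $O(n^{\alpha(1-\alpha)+\varepsilon})$, where $k=n^\alpha\ge2$. This is always $O(n^{1/4+\varepsilon})$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix, and let $N(v)$ be the set of neighbours of $v$. Averaging over the $k$-subsets of $S\cup T$ shows that $2\opt_k\le M_k(A)\le12\opt_k$. If there are at most $k/2$ edges, return their number. Otherwise $M_k(A)\ge k/2$.

Let $t=\lceil3/\varepsilon\rceil$. For $U\subseteq V$, put $\cF_0(U)=\{V\setminus U\}$. Obtain $\cF_{i+1}(U)$ from $\cF_i(U)$ by adding, for each member $S$, each $v\in V$ and each $\tau\in[n]$, the sets
\[
S\cap N(v)\qquad\text{and}\qquad S^\tau=\{u\notin U:\tau\le|N(u)\cap S|<2\tau\}.
\]
Given an integer $\mu\in[k/2,n^2]$, put $\rho=\mu/k$. Start with $U$ equal to the set of vertices of degree greater than $\rho R$. Until $U$ stops changing, add to it the cores of all sets $S\cup T$ with $S,T\in\cF_t(U)$ and $|S|,|T|\le k$. Say that $\mu$ \emph{passes} if the final $U$ satisfies:
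\begin{enumerate}
\item[(a)] $A(U,T)\le3\mu$ for every set $T$ of size at most $k$;
\item[(b)] the inequality of Lemma \ref{lem:basic}(1) holds for all $S,T\in\cF_t(U)$.
\end{enumerate}
By Lemma \ref{lem:basic}, $\mu=M_k(A)$ passes. The algorithm returns $\mu/12$ for the least passing $\mu$, which is at most $\opt_k$.

This is definable in FPC. The members of $\cF_t(U)$ are given by finitely many formulas with counting, each with at most $t$ parameters. Cores and the set $U$ are given by fixed points. The maximum in (a) equals $\sum_{i\ge1}\min(k,|\{u:A(u,U)\ge i\}|)$.

Put $f=n^{\alpha(1-\alpha)+\varepsilon}$. It remains to show that if $n$ is large and $\mu$ passes, then $M_k(A)\le(6+4f)\mu$. Suppose not. By (a), deleting $U$ from the union of an optimal pair leaves a set $X$ with $|X|\le2k$ and $A(X,X)>4f\rho k$. So some nonempty $H\subseteq X$ induces a graph of minimum degree at least $f\rho$. By \eqref{eq:core} and (b), all $S,T\in\cF_t(U)$ satisfy
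\begin{equation}\label{eq:P}
A(S,T)\le8\rho\bigl(|S|+|T|+|S||T|/k\bigr).
\end{equation}

Let $S\in\cF_i(U)$ with $i<t$ and $h:=|S\cap H|\ge1$, and put $\sigma=|S|/h$. We find a member of $\cF_{i+1}(U)$ with new parameters $h'\ge1$ and $\sigma'$. Let $L=\lfloor\log n\rfloor+1$. For some power of two $\tau$, the set $T=S^\tau$ has
\[
A(S\cap H,T\cap H)\ge hf\rho/L.
\]
Put $g=|T\cap H|$, so that $1\le g\le\min(|T|,2k)$.

\emph{Case 1: $\tau\le16\rho$.} We have $g\ge hf\rho/(2\tau L)$ and $|T|\le|S|\rho R/\tau$. So $T$ has parameters $h'\ge hf/(32L)$ and $\sigma'\le2L\sigma R/f$.

\emph{Case 2: $\tau>16\rho$.} From $\tau|T|\le A(S,T)$ and \eqref{eq:P} we obtain
\[
\tau\le16\rho|S|(1/|T|+1/k)\le48\rho|S|/g.
\]
Some $v\in T\cap H$ has at least $hf\rho/(Lg)$ neighbours in $S\cap H$, and it has fewer than $2\tau$ in $S$. Since $\rho\ge1/2$, the set $S\cap N(v)$ has parameters $h'\ge hf/(4Lk)$ and $\sigma'\le96L\sigma/f$.

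In both cases, the quantity $\log R\cdot\log h-\log k\cdot\log\sigma$ grows by at least
\[
\log n\,(\log f-\log(96L))-\log R\log k=\log n\,(\varepsilon\log n-\log(96L)).
\]
It always lies in $[-\log^2n,\log^2n]$. Taking $t$ steps from $V\setminus U$ gives a contradiction for large $n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our indistinguishable pairs are of the kind introduced by Cai, F\"urer and Immerman \cite{CFI}. As in \cite{ABD,AD,TF}, we lift a linear system and compare it with the lift of its homogeneous version. The graph is the one used for Lasserre gaps in \cite{BCGVZ}, here built from a pairwise independent code and analysed for all sets of size $k$ by an exponential moment.

\subsection{The linear system and its lifts}

Let $q\le Q$ be powers of two, and fix a surjective $\F_2$-linear map $\pi:\F_Q\to\F_q$. Put $Z=\F_q\times\F_Q$. For $D\le Q$, choose distinct $\gamma_1,\dots,\gamma_D\in\F_Q$ and define
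\[
\ell_j(z_1,z_2)=z_1+\pi(\gamma_jz_2).
\]
For $i\ne j$, the map $(\ell_i,\ell_j):Z\to\F_q^2$ is onto.

Take $N$ \emph{points} and $M=\Delta N$ \emph{blocks}. Each block $C$ has $D$ \emph{slots} $(C,j)$. For each slot choose a point $x(C,j)$ and a constant $c(C,j)\in\F_q$, all independently and uniformly. The unknowns of the system are $z_C\in Z$ and $a_x\in\F_q$, and there is one equation per slot:
\begin{equation}\label{eq:sys}
\ell_j(z_C)+a_{x(C,j)}=c(C,j).
\end{equation}
Put $p_j(C,z)=\bigl(x(C,j),\ \ell_j(z)+c(C,j)\bigr)\in[N]\times\F_q$. We use two lifts.
\begin{itemize}
\item The bipartite graph $G(c)$ has a left vertex $(C,z)$ for each block $C$ and each $z\in Z$. On the right it has $\Delta$ copies of each element of $[N]\times\F_q$. The vertex $(C,z)$ is adjacent to all copies of $p_1(C,z),\dots,p_D(C,z)$.
\item The structure $H(c)$ has universe $[N]\times\F_q$. Its one relation contains $(p_1(C,z),\dots,p_D(C,z))$ for each $z\in Z$ and each block $C$ whose points are distinct.
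\end{itemize}
Define $G(0)$ and $H(0)$ using the same points, with every constant replaced by $0$.

The \emph{excess} of a set of $s$ blocks is $Ds$ minus the number of distinct points in their slots. Fix $0<\eta\le1/4$ and put
\begin{equation}\label{eq:T}
s_0=N\,(100\Delta D^3)^{-2/(1-2\eta)}.
\end{equation}
The system is \emph{expanding} if every set of $s$ blocks with $1\le s\le s_0$ has excess less than $(\frac32-\eta)s$.

\begin{lemma}\label{lem:exp}
The system is expanding with probability at least $3/4$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:exp}.
\end{proof}

Duplicator's strategy comes from the width argument of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}.

\begin{lemma}\label{lem:game}
If the system is expanding and $w+1\le\eta s_0/3$, then $G(0)\equiv_{C^w}G(c)$ and $H(0)\equiv_{C^w}H(c)$. This remains true after adding equally many isolated elements to both members of a pair.
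\end{lemma}

\begin{proof}
A \emph{combination} assigns to each slot an $\F_2$-linear functional on $\F_q$. Applying these functionals to \eqref{eq:sys} and adding gives one equation over $\F_2$. Its \emph{size} is the number of blocks with a nonzero functional. Its \emph{boundary} is the set of unknowns on which the left side depends.

Consider a combination of size $s$ with $1\le s\le s_0$, whose boundary contains $b_1$ unknowns $z_C$ and $b_2$ unknowns $a_x$. Each pair $(\ell_i,\ell_j)$ is onto, so each of the $s-b_1$ blocks whose $z_C$ cancels has at least three nonzero slots. Among the slots of the $s$ blocks, the number that share their point with another is at most twice the excess. Every other nonzero slot contributes its own $a_x$ to the boundary. Hence $b_2>3(s-b_1)-(3-2\eta)s$, and so
\begin{equation}\label{eq:bd}
b_1+b_2>2\eta s/3.
\end{equation}

For a set $X$ of at most $w+1$ unknowns, let $\Lambda(X)$ be the set of combinations of size at most $s_0/2$ with boundary inside $X$. The sum of two members has size at most $s_0$, and therefore at most $s_0/2$ by \eqref{eq:bd}. So $\Lambda(X)$ is a vector space, and $\Lambda(\emptyset)=\{0\}$.

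Call an assignment to $X$ \emph{good} if it satisfies the equations of $\Lambda(X)$. The empty assignment is good, and so is any restriction of a good one. Since $s_0\ge2$, a good assignment satisfies each equation \eqref{eq:sys} whose two unknowns lie in $X$. If $|X|\le w$, a good assignment extends to any further unknown $\xi$. Indeed, substituting it into $\Lambda(X\cup\{\xi\})$ leaves a vector space of equations in $\xi$. Those not depending on $\xi$ come from $\Lambda(X)$ and are true, so the space does not contain $0=1$ and has a solution.

Duplicator maintains a good assignment $g$ to the unknowns of the pebbled elements. When Spoiler lifts a pair of pebbles, she restricts $g$. She then chooses a good extension to each remaining unknown separately, and plays the bijection
\[
(C,z)\mapsto(C,z+g(z_C)),\qquad(x,a)\mapsto(x,a+g(a_x)),
\]
which preserves copy numbers and fixes the added isolated elements. She keeps the extension for the unknown that Spoiler selects.

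If $g$ satisfies \eqref{eq:sys} for the slot $(C,j)$, whose point is $x$, then
\[
a=\ell_j(z)\iff a+g(a_x)=\ell_j(z+g(z_C))+c(C,j).
\]
So the pebbles preserve adjacency and non-adjacency in the graphs. For the second pair of structures, suppose pebbled elements form a tuple arising from a block $C$, in either structure. Extend $g$ to $z_C$. The same equivalence shows that their partners form such a tuple in the other structure.
\end{proof}

\subsection{Inapproximability of Densest $k$-Subgraph}

Let $R$ be large and $n\ge R^7$. For a power of two $q$, let $Q$ be $q$ times the least power of two that is at least $\log q$. Take the largest $q$ with $2qQ\le R$. Then $qQ=\Theta(R)$ and $q=\Theta(\sqrt{R/\log R})$. Put
\[
D=Q,\qquad\Delta=5qQ\log q,\qquad N=\lfloor k/(2\Delta)\rfloor .
\]
Thus $2M\le k\le4M$. The graphs $G(0)$ and $G(c)$ have $Mq(Q+1)\le n$ vertices, and we pad them to $n$ with isolated vertices.

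\begin{lemma}\label{lem:comp}
If the system is expanding and $s_0\ge1$, then $\opt_k(G(0))\ge M\Delta(Q-1)$.
\end{lemma}

\begin{proof}
Take all vertices $(C,0)$ and all copies of all $(x,0)$, which is $2M$ vertices. A single block has excess at most one, so it has at least $Q-1$ distinct points.
\end{proof}

\begin{lemma}\label{lem:sound}
With probability at least $3/4$, $\opt_k(G(c))=O(M\Delta\log q)$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:sound}.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds for every $\varepsilon>0$ and all sufficiently large $R=n/k$. If $1\le w\le n/R^{7+\varepsilon}$, then there are $n$-vertex graphs $G\equiv_{C^w}G'$ with
\[
\opt_k(G)\ge c_0\sqrt{R/\log R}\cdot\opt_k(G')>0.
\]
The same lower bound holds for $\gap_\psi(n,k,w)$ whenever $\psi$ has degree $2$.
\end{theorem}

\begin{proof}
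As $R\to\infty$, we have $\Delta D^3=R^{5/2+o(1)}$ and $N=n/R^{2+o(1)}$. By \eqref{eq:T},
\[
s_0=n/R^{2+5/(1-2\eta)+o(1)}.
\]
Choose $\eta$ small in terms of $\varepsilon$. Then $w+1\le\eta s_0/3$ for large $R$. With positive probability, the conclusions of Lemmas \ref{lem:exp} and \ref{lem:sound} both hold. The graphs $G(0)$ and $G(c)$ are then equivalent by Lemma \ref{lem:game}. By Lemma \ref{lem:comp}, the ratio of their optima is $\Omega(Q/\log q)=\Omega(q)$.

For a general $\psi$, take a minimal accepting string $\beta$ of size two. Put the ends of each edge, in both orders, in the positions of $\beta$, and put $0$ elsewhere. By minimality, such a constraint is satisfied exactly when both ends are true.
\end{proof}

For large $R$, Theorems \ref{thm:upper} and \ref{thm:lower} therefore determine the threshold for every predicate of degree two, up to a factor $O(\sqrt{\log R})$, throughout the range $R\log n+3\le w\le n/R^{7+\varepsilon}$. When $R$ is constant, this range runs from logarithmically many variables to linearly many.

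\begin{corollary}\label{cor:fpc}
For every $\varepsilon>0$, no FPC-definable algorithm approximates \dks{} within a factor $n^{1/14-\varepsilon}$ on all large graphs.
\end{corollary}

\begin{proof}
Such an algorithm is invariant under $\equiv_{C^w}$ for some constant $w$. Apply Theorem \ref{thm:lower} with $R=\Theta(n^{1/(7+2\varepsilon)})$ and $n$ large.
\end{proof}

\subsection{Predicates of higher degree}

\begin{theorem}\label{thm:hyper}
Let $\psi$ have degree $d\ge3$. If $R$ is sufficiently large and $1\le w\le n/R^{4d+6}$, then $\gap_\psi(n,k,w)\ge\frac16(R/2)^{d-2}$.
\end{theorem}

\begin{proof}
Let $q=Q$ be the largest power of two not exceeding $R$. Put $D=d$, $N=k$, $\Delta=q^{d+1}$ and $\eta=1/4$. Then $s_0=\Omega_d(n/R^{4d+5})$, so $w+1\le\eta s_0/3$. Pad $H(0)$ and $H(c)$ to $n$ elements. Turn their tuples into constraints using a minimal accepting string of size $d$, as above. A constraint is then satisfied exactly when all $d$ of its variables are true.

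A block repeats a point with probability at most $d^2/N$. Since $N$ is large, Markov's inequality shows that with probability at least $3/4$, at least $M/2$ blocks have distinct points. In an expanding system no two blocks have the same tuple of points, as their excess would be at least $3$. In that case the set $[N]\times\{0\}$ contains at least $M/2$ tuples of $H(0)$.

Fix $S\subseteq[N]\times\F_q$ of size $N$. Let $Y_C$ count the $z$ for which every $p_j(C,z)$ lies in $S$. The $Y_C$ are independent, lie in $[0,q^2]$ and have mean $q^{2-d}$. By convexity, $\mathbb E\,e^{Y_C/q^2}\le\exp(2q^{-d})$. Hence
\[
\Pr\Bigl[\sum_CY_C\ge3Mq^{2-d}\Bigr]\le\exp(-Mq^{-d})=e^{-Nq}.
\]
There are at most $(eq)^N$ sets $S$. So with probability at least $3/4$, the optimum for $H(c)$ is less than $3Mq^{2-d}$.

With positive probability both of these events hold and the system is expanding. The two instances are then equivalent by Lemma \ref{lem:game}, and their optima differ by a factor of at least $q^{d-2}/6$.
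\end{proof}

\section{Conclusion}

For CSPs without global constraints, the results of \cite{AD,TF} point to the same approximation thresholds for counting logic as for polynomial time. If the Small Set Expansion Hypothesis holds, one cardinality constraint breaks this agreement. For \dks{} with constant $R$, the threshold of counting logic is $\sqrt R$ up to a logarithmic factor, whether logarithmically or linearly many variables are allowed. Any unconditional proof of the larger bounds of \cite{GL} must use a reduction that is not definable in FPC.

Three questions remain. For degree $d\ge3$, the exponent lies between $d-2$ and $d-\frac32$, and we do not know its value. For FPC on \dks, the exponent of $n$ lies between $\frac1{14}$ and $\frac14$. Finally, we do not know whether the factor $\log n$ in Theorem \ref{thm:upper} is necessary. If it can be removed, then for constant $R$ the bijective game cannot prove any FPC lower bound beyond $O(R^{d-3/2})$.

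\appendix

\section{Proof of Lemma \ref{lem:exp} (the system is expanding)}\label{app:exp}

Put $\theta=\frac32-\eta$, and fix a set of $s\le s_0$ blocks. Reveal the points in its $Ds$ slots one at a time. The excess is the number of slots that repeat an earlier point, and each slot does so with conditional probability at most $Ds/N$. Let $m=\lceil\theta s\rceil\ge s$. By \eqref{eq:T} we have $eD^2s/N\le1$. So the probability that the excess is at least $\theta s$ is at most
\[
\binom{Ds}{m}\Bigl(\frac{Ds}N\Bigr)^m\le\Bigl(\frac{eD^2s}N\Bigr)^m\le\Bigl(\frac{eD^2s}N\Bigr)^{\theta s}.
\]
There are at most $(e\Delta N/s)^s$ sets of $s$ blocks. The probability that one of them fails is therefore at most
\[
\Bigl(e^{5/2}\Delta D^3(s/N)^{\theta-1}\Bigr)^s\le0.13^s,
\]
again by \eqref{eq:T}. The sum over $s\ge1$ is less than $1/4$. \qed

\section{Proof of Lemma \ref{lem:sound} (the graph $G(c)$ has no dense subgraph)}\label{app:sound}

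Fix $S\subseteq[N]\times\F_q$ with $|S|=4N$. Let $\delta(C,z)$ be the number of $j$ with $p_j(C,z)\in S$. Put
\[
t=33Q/q+3\ln(qQ)=O(\log q),\qquad Y_C=\sum_{z:\ \delta(C,z)>t}\delta(C,z).
\]
The variables $Y_C$ are independent. We bound their exponential moments.

For fixed $z$, the variable $\delta(C,z)$ is binomial with parameters $Q$ and $4/q$, so $\mathbb E\,e^{\delta(C,z)}\le e^{7Q/q}$. A union bound over $z$ gives
\[
\Pr[Y_C>0]\le qQ\,e^{7Q/q-t}.
\]
Let $\nu(x)$ be the number of $a$ with $(x,a)\in S$, and put $P_C=\sum_j\nu(x(C,j))$. The summands are independent, lie in $[0,q]$ and have mean $4$. By convexity,
\[
\mathbb E\,e^{2P_C/q}\le\bigl(1+4(e^2-1)/q\bigr)^Q\le e^{26Q/q}.
\]
Every fibre of $\ell_j$ has $Q$ elements, so $Y_C\le\sum_z\delta(C,z)=QP_C$. By Cauchy--Schwarz and the choice of $t$,
\[
\mathbb E\,e^{Y_C/(qQ)}\le1+\sqrt{\Pr[Y_C>0]\cdot\mathbb E\,e^{2P_C/q}}\le1+\frac1{qQ}.
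\]
Markov's inequality now gives
\[
\Pr\Bigl[\sum_CY_C\ge2M\Bigr]\le e^{-M/(qQ)}\le q^{-5N}.
\]
There are at most $q^{4N}$ choices of $S$. So with probability at least $1-q^{-N}\ge3/4$, we have $\sum_CY_C<2M$ for all of them.

Suppose this holds, and take any set of at most $k\le4M$ vertices. Let $L$ be its left part, and let $m(p)\le\Delta$ be the number of copies of $p\in[N]\times\F_q$ that it contains. It spans at most
\[
\sum_{(C,z)\in L}\ \sum_jm(p_j(C,z))
\]
edges. This expression is linear in $m$ with nonnegative coefficients, and $\sum_pm(p)\le4\Delta N$. So it is largest when $m$ is $\Delta$ times the indicator of a set $S$ of size $4N$. For that $S$ it is at most
\[
\Delta\Bigl(t|L|+\sum_CY_C\Bigr)\le M\Delta(4t+2)=O(M\Delta\log q).\qed
\]

\end{document}
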